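\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nt}[1]{N_{#1}^{\partial,\mathrm{trop}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of Blomme's recursive formula\\ for relative refined invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Bl}, T.~Blomme found a recursion of Caporaso--Harris type for the refined count of rational tropical curves whose ends lie on prescribed lines. We derive it from a single explicit formula for the length of an edge. A cyclic symmetry of this formula shows that the count does not depend on the position of the lines, and three substitutions in it give the recursion. The proof uses only linear algebra.
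\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Delta=(v_1,\dots,v_m)$, with $m\geqslant3$, be a family of non-zero vectors of $\ZZ^2$ with sum zero. Such a family is called a \textit{degree}. Its vectors need not be primitive or distinct. It determines a toric surface, together with the contact orders of a curve along the toric boundary, and one can count the rational curves that meet the boundary at prescribed points. In the tropical version of this problem, one counts balanced trees in $\RR^2$ whose $j$th end has slope $v_j$ and lies on a given line.

Tropical counts of plane curves go back to G.~Mikhalkin \cite{Mi05}. F.~Block and L.~G\"ottsche \cite{BG} replaced his integer multiplicities by Laurent polynomials in $q^{1/2}$, and I.~Itenberg and Mikhalkin \cite{IM} showed that the resulting count of curves through generic points is an invariant. For the boundary problem, the same multiplicities give a Laurent polynomial $\Nt{\Delta}(q)$. When the $v_j$ are primitive, Mikhalkin \cite{Mi17} identified $(q^{1/2}-q^{-1/2})^{m-2}\Nt{\Delta}(q)$ with a signed count of real rational curves, graded by their quantum index.

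Blomme \cite[Theorem 3.4]{Bl} computed $\Nt{\Delta}(q)$ for every $\Delta$ by a recursion on $m$, which is Theorem~\ref{recursion} below. It has since been used by T.~Graber, M.~Hu and E.~Zaslow \cite{GHZ}, and Itenberg and E.~Shustin \cite{IS} gave a similar algorithm in genus one. The only proof of the recursion that we know is Blomme's, which we quote from its arXiv version. It works with the evaluation map on the moduli space of tropical curves and has two parts. The first is the invariance of the count. The position of the solutions around a wall is deduced from the known invariance of the unrefined count \cite{Mi05,GM1}, and the refined identity is then checked in four cases. In the second part, two ends are sent to infinity. The positions of the vertices and the lengths of the edges are differentiated along this motion to find the combinatorial types that survive it, and a further argument decides which of these really give a solution.

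We replace both parts by consequences of one formula, equation \eqref{length}, which expresses the length of an edge in terms of its four neighbours. Its numerator is the same for the three ways of splitting a four-valent vertex, so invariance follows with no case distinction and no appeal to the unrefined count. It also gives the lengths themselves rather than their variations, so the conditions in the recursion can be read off from it, including the rule for reordering collinear vectors. The moduli space, the determinant of the evaluation map and the study of surviving types are not needed. None of the results cited here is used in the proof.

Several ideas are borrowed. Cutting a curve along the path between two ends, placing these ends far away, and allowing negative lengths all come from \cite{Bl}, which follows the approach of A.~Gathmann and H.~Markwig \cite{GM2} to the Caporaso--Harris formula. Checking invariance at four-valent vertices is the method of \cite{GM1,IM}; see \cite{FS,Ma,Bl2} for conditions on the ends. The identity \eqref{jacobi} to which the check reduces is the Jacobi identity of the quantum torus, whose role in tropical invariance appears in the work of S.~Lanzat and M.~Polyak \cite{LP}; see also \cite{MR}. Finally, for smooth plane curves, \eqref{length} amounts to the known determinant for the length of an edge \cite[Section 2]{BJMS}. Our contribution is to show that this formula, written in terms of moments and with its signed denominator, is enough for the whole proof.

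Section 2 sets up tropical curves and proves the length formula. Section 3 defines the count, proves its invariance and states the recursion. Section 4 proves the recursion, and Section 5 applies it to a family of examples.

\section{Tropical curves}

\subsection{Combinatorial types and multiplicities}

Let $\omega$ be the determinant on $\RR^2$, and fix a degree $\Delta$. For $I\subset\{1,\dots,m\}$, write $v_I=\sum_{j\in I}v_j$.

A \textit{type} is a tree $T$ with $m$ unbounded ends labeled $1,\dots,m$, all of whose vertices have valence at least three. An oriented edge \textit{leads to} $I$ if $I$ is the set of ends that lie ahead of it, and its \textit{slope} is then $v_I$. In particular, the end $j$, oriented towards infinity, leads to $\{j\}$. These are the only slopes that extend $\Delta$ and satisfy the balancing condition, which says that the outgoing slopes at each vertex add up to zero.

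\begin{defi}
A \textit{formal curve} of type $T$ assigns to each vertex a point of $\RR^2$, denoted by the same letter, and to each bounded edge $E$ a \textit{length} $\ell_E\in\RR$, in such a way that
$$V'-V=\ell_E\,v_I$$
whenever $E$ goes from $V$ to $V'$ and leads to $I$. It is a \textit{rational tropical curve} of degree $\Delta$ if all its lengths are positive.
\end{defi}

At a trivalent vertex $V$, put $m_V=|\omega(a,b)|$, where $a$ and $b$ are any two of the three outgoing slopes. A type, or a curve of that type, is \textit{simple} if every vertex is trivalent and has $m_V\neq0$. Its \textit{refined multiplicity} is
$$m_T^q=\prod_V[m_V]_q,\qquad\text{where}\quad [x]_q=\frac{q^{x/2}-q^{-x/2}}{q^{1/2}-q^{-1/2}}.$$

\subsection{Moment and length of an edge}

In a formal curve, the \textit{moment} of an oriented edge of slope $u$ is $\omega(u,V)$, where $V$ is any vertex of the edge. Let $\mu_j$ be the moment of the end $j$, and write $\mu_I=\sum_{j\in I}\mu_j$. Like the slopes, the outgoing moments at a vertex add up to zero. By induction on $|I|$, it follows that
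\begin{equation}\label{line}
\omega(v_I,V)=\mu_I\qquad\text{if an edge leaving $V$ leads to $I$.}
\end{equation}
Summing over the edges at one vertex gives $\mu_1+\dots+\mu_m=0$, the tropical Menelaus relation of \cite{Mi17}. From now on, $\mu$ denotes a family of $m$ real numbers with sum zero, and we use $\mu_1,\dots,\mu_{m-1}$ as coordinates on the space of such families.

\begin{prop}\label{key}
Let $T$ be a simple type. For every $\mu$, there is a unique formal curve of type $T$ with moments $\mu$, and its lengths $\ell_E$ are linearly independent linear forms in $\mu$.

Let $E$ join $V$ to $V'$. Suppose that the other edges leaving $V$ lead to $A,B$, that the other edges leaving $V'$ lead to $C,D$, and call their slopes $a,b,c,d$. Then
\begin{equation}\label{length}
\ell_E=\frac{\omega(b,c)\,\mu_A+\omega(c,a)\,\mu_B+\omega(a,b)\,\mu_C}{\omega(a,b)\,\omega(c,d)}.
\end{equation}
\end{prop}

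\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[very thick] (0,0)--node[above]{$E$}(3,0);
\draw[->] (0,0)--(-1.2,0.8) node[left]{$a,\ \mu_A$};
\draw[->] (0,0)--(-1.2,-0.8) node[left]{$b,\ \mu_B$};
\draw[->] (3,0)--(4.2,-0.8) node[right]{$c,\ \mu_C$};
\draw[->] (3,0)--(4.2,0.8) node[right]{$d,\ \mu_D$};
\node at (0.15,-0.35){$V$};
\node at (2.85,-0.35){$V'$};
\end{tikzpicture}
\caption{An edge, with the slopes and moments of its four neighbours.}
\end{figure}

\begin{proof}
At each vertex, the three equations \eqref{line} add up to zero and any two of them are independent. They therefore have a unique solution, which is linear in $\mu$. Two adjacent vertices satisfy a common equation $\omega(v_I,\cdot)=\mu_I$ with $v_I\neq0$, so they differ by a multiple of $v_I$. This proves existence, uniqueness and linearity. Since $T$ is a tree, any real numbers occur as the lengths of some formal curve, so the forms $\ell_E$ are independent.

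From $V'=V+\ell_E(c+d)$ we get $\omega(c,V)=\mu_C-\ell_E\,\omega(c,d)$. We also have $\omega(a,V)=\mu_A$ and $\omega(b,V)=\mu_B$. Now apply $\omega(\cdot,V)$ to the relation
$$\omega(b,c)\,a+\omega(c,a)\,b+\omega(a,b)\,c=0,$$
which holds for any three vectors of the plane. The result is \eqref{length}.
\end{proof}

\section{The invariants and the recursive formula}

\subsection{The enumerative problem}

A simple type \textit{contributes} at $\mu$ if all its lengths $\ell_E(\mu)$ are positive. By Proposition~\ref{key}, the refined count of simple rational tropical curves with moments $\mu$ is
$$\Nt{\Delta}(q,\mu)=\sum_{T\text{ contributes at }\mu}m_T^q.$$
As $T$ runs over the simple types, the forms $\ell_E$ define finitely many hyperplanes, called \textit{walls}. We say that $\mu$ is \textit{generic} if it lies on no wall.

\begin{theo}\label{invariance}
The count $\Nt{\Delta}(q,\mu)$ has the same value $\Nt{\Delta}(q)$ at all generic $\mu$.
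\end{theo}

\begin{rem}
In \cite{Bl}, the count is taken at any $\mu$ for which all tropical curves with moments $\mu$ are simple. This gives the same value. Indeed, at such a point, a simple type whose lengths are non-negative has no zero length, since contracting the edges of length zero would give a curve that is not simple. Hence the count is constant near $\mu$.
\end{rem}

\subsection{Proof of invariance}

\begin{proof}[Proof of Theorem \ref{invariance}]
It is enough to compare the counts on the two sides of a wall, near a point $\mu^*$ that lies on no other wall. Suppose that a type contributes on one side only. Then its lengths at $\mu^*$ are non-negative and at least one is zero. Exactly one is zero, because independent forms define different walls. Contracting that edge gives a tropical curve $\Gamma$ with moments $\mu^*$ and one four-valent vertex. We show that the types giving the same $\Gamma$ cause no change in total.

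Let the edges at this vertex lead to $A,B,C,D$, with slopes $a,b,c,d$. The vertex can be split in three ways, obtained from $AB|CD$ by permuting $A,B,C$ cyclically. The numerator $\Phi$ of \eqref{length} is invariant under these permutations, and the wall is $\{\Phi=0\}$. If the splitting $AB|CD$ is simple, then by uniqueness its formal curve at $\mu^*$ is $\Gamma$ with an edge of length zero inserted. Near $\mu^*$, it therefore contributes exactly when $\Phi$ has the sign of $\omega(a,b)\omega(c,d)$. If it is not simple, then $\omega(a,b)\omega(c,d)=0$. The same holds for the other two splittings.

Since $[x]_q$ is odd in $x$, the contribution of these types for $\Phi>0$, minus their contribution for $\Phi<0$, is
$$\sum_{\text{cyclic}}[\omega(a,b)]_q\,[\omega(c,d)]_q$$
times the product of the $[m_V]_q$ over the trivalent vertices of $\Gamma$. Put $x=\omega(b,c)$, $y=\omega(c,a)$ and $z=\omega(a,b)$. As $d=-a-b-c$, we have $\omega(c,d)=x-y$, and the sum is
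\begin{equation}\label{jacobi}
[z]_q[x-y]_q+[x]_q[y-z]_q+[y]_q[z-x]_q=0.
\end{equation}
To check this identity, substitute $[x-y]_q=q^{y/2}[x]_q-q^{x/2}[y]_q$ and its cyclic permutations: the six terms cancel in pairs.
\end{proof}

\subsection{The recursive formula}\label{statement}

Let $(I_1,\dots,I_p)$ be an ordered partition of $\{2,\dots,m-1\}$ into non-empty blocks. Put
$$u_i=-v_{I_i},\qquad w_1=-v_1,\qquad w_{i+1}=w_i+u_i,$$
$$\sigma_i=\omega(w_i,w_{i+1})=\omega(w_i,u_i)=\omega(w_{i+1},u_i).$$
We only consider partitions in which every $\sigma_i$ is non-zero, since the others would have a factor $[0]_q=0$ in the formula below. Let $\Delta_i$ be the degree formed by the $v_j$ with $j\in I_i$, followed by $u_i$. If $|I_i|=1$, it is the degree of a straight line, and we set $\Nt{\Delta_i}(q)=1$. The partition is \textit{admissible} if
\begin{enumerate}
\item[(i)] $|I_i|=1$ whenever $\sigma_i>0$;
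\item[(ii)] $\omega(\sigma_iu_i,\sigma_{i+1}u_{i+1})\geqslant0$ for $1\leqslant i<p$.
\end{enumerate}

A \textit{run} is a maximal sequence of consecutive blocks whose vectors $u_i$ are collinear. Two ordered partitions are \textit{equivalent} if they differ by permutations of the blocks within runs. In a run that starts at index $r$, we have $\sigma_i=\omega(w_r,u_i)$. Hence each block keeps its number $\sigma_i$ under such permutations, and the vector $u_i/\sigma_i$ is constant along the run. As $\sigma_iu_i$ is a positive multiple of $u_i/\sigma_i$, admissibility depends only on the equivalence class.

\begin{theo}[Blomme \cite{Bl}]\label{recursion}
For every degree $\Delta$,
$$\Nt{\Delta}(q)=\sum_{(I_1,\dots,I_p)}\ \prod_{i=1}^p\,[\,|\sigma_i|\,]_q\,\Nt{\Delta_i}(q),$$
where the sum is over the equivalence classes of admissible ordered partitions.
\end{theo}

\begin{rem}
In the arXiv version of \cite{Bl}, the factor $[\,|\sigma_i|\,]_q$ is written $[\sigma_i]_q$. It stands there for the refined multiplicity of a vertex, so the absolute value has to be understood. For instance, the degree $\big((0,-1),(-1,0),(1,1)\big)$ has $\sigma_1=-1$ and invariant $1$.
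\end{rem}

\section{Proof of the recursive formula}

\begin{proof}[Proof of Theorem \ref{recursion}]
In a simple type $T$, call \textit{chord} the path from the end $1$ to the end $m$, and let $V_1,\dots,V_p$ be its vertices in order. The third edge $E_i$ at $V_i$ leads to a set $I_i$, so the outgoing slopes at $V_i$ are $-w_i$, $-u_i$ and $w_{i+1}$. If $|I_i|\geqslant2$, the branch attached at $V_i$, with $E_i$ as its last end, is a simple type $T_i$ of degree $\Delta_i$. In this way, simple types correspond bijectively to ordered partitions with all $\sigma_i\neq0$, equipped with a simple type $T_i$ for each block that is not a singleton. With $m^q_{T_i}=1$ for singletons, we have
\begin{equation}\label{product}
m_T^q=\prod_{i=1}^p\,[\,|\sigma_i|\,]_q\,m_{T_i}^q.
\end{equation}

Choose $\mu_2,\dots,\mu_{m-1}$ linearly independent over $\QQ$. Then choose $\mu_1$ so large that each of the finitely many forms $\ell_E$ in which $\mu_1$ appears has the sign of its coefficient of $\mu_1$. The forms \eqref{length} are non-zero and have rational coefficients. Hence $\mu$ is generic for $\Delta$, and $(\mu_j)_{j\in I_i}$ is generic for $\Delta_i$ for every possible block $I_i$.

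A simple type $T$ has three kinds of bounded edges. We apply \eqref{length} to each, naming the four sets so that $m\in D$.
\begin{itemize}
\item[--] \textit{A bounded edge of $T_i$.} Here $A,B,C\subset I_i$, so the edge has the same length in $T$ as in $T_i$.

\item[--] \textit{The edge $E_i$, when $|I_i|\geqslant2$.} Here $1\in C$ and $(c,d)=(-w_i,w_{i+1})$. The coefficient of $\mu_1$ is $1/\omega(c,d)=-1/\sigma_i$, so the length is positive if and only if $\sigma_i<0$.

\item[--] \textit{The edge $V_iV_{i+1}$ of the chord.} Here $(a,b,c,d)=(-w_i,-u_i,-u_{i+1},w_{i+2})$. Thus $\omega(a,b)=\sigma_i$, $\omega(c,d)=\sigma_{i+1}$ and $\omega(c,a)=\omega(b,c)-\sigma_{i+1}$, and the length is
$$\frac{\omega(u_i,u_{i+1})}{\sigma_i\sigma_{i+1}}\,(\mu_1+\mu_{I_1}+\dots+\mu_{I_i})+\frac{\mu_{I_{i+1}}}{\sigma_{i+1}}-\frac{\mu_{I_i}}{\sigma_i}.$$
It is positive if and only if either $\omega(\sigma_iu_i,\sigma_{i+1}u_{i+1})>0$, or $u_i$ and $u_{i+1}$ are collinear and $\mu_{I_i}/\sigma_i<\mu_{I_{i+1}}/\sigma_{i+1}$.
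\end{itemize}
So $T$ contributes if and only if every $T_i$ contributes, the partition is admissible, and the numbers $\mu_{I_i}/\sigma_i$ increase along each run. These numbers are distinct by independence over $\QQ$, and each stays attached to its block when a run is permuted. Every admissible class therefore contains exactly one ordered partition for which they increase along each run. For this partition, the sum of \eqref{product} over all contributing $T_i$ is $\prod_i[\,|\sigma_i|\,]_q\,\Nt{\Delta_i}(q)$. Summing over the classes gives $\Nt{\Delta}(q,\mu)$, which is $\Nt{\Delta}(q)$ by Theorem~\ref{invariance}.
\end{proof}

\section{Computations}

We illustrate the two conditions and the equivalence relation on a family of degrees. Let $(e_1,e_2)$ be the standard basis. For $k,n\geqslant1$, let $\Xi_{k,n}$ consist of $k$ copies of $-e_1$, then $n$ copies of $-e_2$, then $ke_1+ne_2$.

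\begin{prop}
We have $\Nt{\Xi_{1,n}}(q)=1$ and
$$\Nt{\Xi_{2,n}}(q)=\sum_{0\leqslant j<n/2}\binom nj[n-2j]_q.$$
\end{prop}

\begin{proof}
Every $w_i$ has positive first coordinate. A block made only of copies of $-e_2$ thus has $\sigma_i>0$, and is a singleton by (i). For $k=1$, this leaves a single class, in which every $\sigma_i$ equals $1$.

For $k=2$, suppose that the block of the second vector $-e_1$ contains $j$ copies of $-e_2$ and comes after $r$ singletons. It has $u=e_1+je_2$ and $\sigma=j-r$. If $\sigma$ were positive, $j$ would be too, contradicting (i). So $\sigma<0$, and then (ii) allows singletons before this block but not after it. Hence $r=n-j$ and $j<n/2$. There are $\binom nj$ such classes, and by the case $k=1$ each gives $[n-2j]_q$.
\end{proof}

For example, $\Nt{\Xi_{2,3}}(q)=[3]_q+3=q+4+q^{-1}$.

\end{document}
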